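\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Obstructions to matching Kerr spacetimes through stationary and dynamic thin shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Kerr spacetimes with different masses and spins can be joined across a moving thin shell up to second order in the rotation parameter. We determine what becomes of these junctions at higher orders and at finite spin. Only the continuity of the induced metric is used, so the results hold for any matter on the shell. For arbitrary spins, we prove that a stationary axisymmetric shell can separate two Kerr metrics, not both static, only if their masses and spin magnitudes coincide. We also prove that no axisymmetric shell outside the horizon, however it moves, can separate a rotating Kerr metric from flat spacetime. For slow rotation, the third order imposes an explicit equation of motion on the radius of the shell, and this equation generically suffices to extend the junction to fourth order. At fifth order no moving shell between two black-hole metrics of different masses survives, and shells at rest also fail at a finite order. The second-order junctions are therefore not expansions of exact families of Kerr junctions.
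\end{abstract}

\maketitle

\section{Introduction}

Two Schwarzschild spacetimes can be joined along a spherical shell with a freely prescribed motion, and the Darmois-Israel formalism then returns the matter that the shell must carry \cite{Israel}. Nothing as general is known for Kerr spacetimes, and most results rely on slow rotation. Stationary and collapsing shells with a Kerr exterior were studied in this way by de la Cruz and Israel \cite{CruzIsrael} and by Kegeles \cite{Kegeles}. Pfister and Braun \cite{PfisterBraun} showed that a shell with a flat interior cannot rotate rigidly. Musgrave and Lake \cite{MusgraveLake} joined two Kerr metrics to first order in the spins, and Krisch and Glass \cite{KrischGlass} considered two Kerr metrics that differ only in the sign of the spin. Exact collapsing shells are available in five dimensions, where equal spins enhance the symmetry. There the first junction condition already ties the two metrics together, since it makes $Ma^2$ continuous \cite{Delsate}.

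The most general four-dimensional result we know of is due to Pereira and Rueda \cite{PR}. They matched two Hartle metrics \cite{Hartle}, and in particular two Kerr metrics, across a dynamic shell up to second order in the rotation parameter. In their solution the radius $R(\tau)$ remains a free function, as in spherical symmetry. They argued from this that radial stability carries over to slow rotation, and they posed the non-perturbative matching as the main open problem. The first-order Kerr junction has since been used to compute black-hole images, with arbitrary spin left for future work \cite{Li}. Rapidly rotating shells have also been constructed numerically, but their exteriors are not Kerr \cite{DanielssonGiri}.

We ask here whether Kerr junctions exist beyond second order. For arbitrary spins we exclude all stationary junctions between different Kerr metrics, unless both are static, and all dynamic junctions between a rotating Kerr metric and flat spacetime. For dynamic shells between two slowly rotating black-hole metrics we find the exact order at which the construction ends: it can be continued to fourth order for a special class of motions, and never to fifth order. To our knowledge these results are new, except for the stationary case with a flat interior, which is elementary. All derivations are analytic.

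Section \ref{match} sets up the junction conditions. Sections \ref{stat} and \ref{flat} treat stationary shells and flat interiors at arbitrary spin. Section \ref{slow} deals with the third and fourth orders of the slow-rotation expansion, and Sec.~\ref{fifth} with the fifth. Section \ref{conc} discusses the consequences and what remains open. Units are such that $G=c=1$, and the signature is $(+,-,-,-)$.

\section{Matching rotating spacetimes}
\label{match}

In Boyer-Lindquist coordinates the Kerr metric reads
\begin{equation}
ds^2=n\,dt^2-X(d\varphi-\omega\,dt)^2-\gamma,\qquad
\gamma=S\left(\frac{dr^2}{\Delta}+d\theta^2\right),
\label{kerr}
\end{equation}
where
\begin{gather}
P=r^2+a^2,\quad \Delta=P-2Mr,\quad S=P-a^2\sin^2\theta,\quad
\Upsilon=P^2-a^2\Delta\sin^2\theta,\nonumber\\
n=\frac{\Delta S}{\Upsilon},\qquad X=\frac{\Upsilon\sin^2\theta}{S},\qquad
\omega=\frac{2Mar}{\Upsilon}.
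\label{defs}
\end{gather}
We take $M\ge0$ and put $a=0$ when $M=0$. The two sides of the shell carry the labels $\pm$, and $[F]=F_+-F_-$.

The shell $\Sigma$ is a smooth timelike axisymmetric hypersurface, and the matching identifies the two axial Killing vectors \cite{Vera}. We work on a part of $\Sigma$ where $r_\pm>0$ and $\Delta_\pm>0$. Our arguments are local, so a collapsing shell need only lie in this region for some time.

Let $(\tau,\tilde\theta,\tilde\varphi)$ be coordinates on $\Sigma$. Then $t_\pm$, $r_\pm$, $\theta_\pm$ and $\Phi_\pm=\varphi_\pm-\tilde\varphi$ are functions of $(\tau,\tilde\theta)$. The metric induced from either side is
\[
q-X(d\tilde\varphi+d\Phi-\omega\,dt)^2,\qquad q\equiv n\,dt^2-\gamma .
\]
The equation $[d\Phi-\omega\,dt]=0$ can be solved locally for $[\Phi]$ exactly when $[\omega\,dt]$ is closed. The first junction condition is therefore equivalent to
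\begin{equation}
[X]=0,\qquad [q]=0,\qquad [d\omega\wedge dt]=0 .
\label{J}
\end{equation}
We call the last equation the twist condition. Once Eqs.~(\ref{J}) hold, the second junction condition merely defines the surface energy-momentum tensor. Equations (\ref{J}) are five equations for six functions, two of which are fixed by the choice of coordinates. The system is thus overdetermined, and our task is to decide whether it is compatible.

For $Ma\neq0$ it is convenient to eliminate $\theta$. From $\Delta S=\Upsilon-2MrP$ and Eqs.~(\ref{defs}) we get
\begin{equation}
n=1-\frac{\omega P}{a},\qquad
nX=\Delta\sin^2\theta=\frac{P^2}{a^2}-\frac{2Mr}{a\omega},\qquad
S=\frac{2MrP}{\Delta}\,k,\qquad k\equiv\frac{n}{1-n}.
\label{id}
\end{equation}
Since $a^2\sin^2\theta=P-S$ and $a^2\cos^2\theta=S-r^2$, we also have
\begin{equation}
\gamma=S\left\{\frac{dr^2}{\Delta}-\frac{(r\,dr-dS/2)^2}{(P-S)(r^2-S)}\right\}.
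\label{gam}
\end{equation}

All these expressions are rational. A rational identity that holds on an arc of an irreducible algebraic curve holds on the whole complex curve, so we may test it wherever it is simplest. We shall do so at $r\to\infty$ with $k$ bounded. This limit is a purely algebraic device, and $\theta$ is not real there.

Suppose that $k=k_0+k_1/r+O(r^{-2})$ along a curve. Then $S=S_1r+S_0+O(r^{-1})$, with $S_1=2Mk_0$ and $S_0=2M(k_1+2Mk_0)$. The braces in Eq.~(\ref{gam}) equal
\[
\frac{dr^2}{r^2}\left\{\frac{2M-S_1}{r}+\frac{4M^2-2S_0-\frac54S_1^2}{r^2}+O(r^{-3})\right\},
\]
and hence
\begin{equation}
\gamma=\frac{dr^2}{r^2}\left\{4M^2k_0(1-k_0)
+\frac{4M^2k_1(1-3k_0)+2M^3k_0(8-12k_0-5k_0^2)}{r}+O(r^{-2})\right\}.
\label{exp1}
\end{equation}

When $n$ grows like $r^2$, we have $k=-1-1/n+O(r^{-4})$, and one more term will be needed. Expanding Eq.~(\ref{gam}) in $M$ at fixed $k$ gives
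\[
\gamma=M^2k\left(1-k+2P\frac{dk}{dP}\right)\frac{dP^2}{P^2}+O(M^3).
\]
By dimensional analysis, the only other contribution at order $r^{-2}$ is $c_*M^4/r^2$, where $c_*$ is a pure number whose value we shall not need. Thus
\begin{equation}
\gamma=\frac{dP^2}{P^2}\left\{-2M^2-\frac{15M^3}{2r}+\frac{c_*M^4}{r^2}-\frac{5M^2}{n}+O(r^{-3})\right\}.
\label{exp2}
\end{equation}
The derivation of Eqs.~(\ref{exp1}) and (\ref{exp2}) is unchanged if $P$ is replaced by $r^2$ throughout. We use this in Sec.~\ref{rest}.

\section{Stationary thin shells with arbitrary spin}
\label{stat}

Let the shell be stationary, so that $r_\pm$, $\theta_\pm$ and $t_\pm-\kappa_\pm\tau$ depend only on $\tilde\theta$, with $\kappa_\pm$ nonzero constants. The symmetry $(t,a)\to(-t,-a)$ allows us to take $\kappa_\pm>0$. Equations (\ref{J}) imply
\begin{equation}
\kappa_+^2n_+=\kappa_-^2n_-\equiv\Lambda,\qquad [X]=0,\qquad
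[\kappa\omega]=b=\text{const},\qquad [\gamma]=0 .
\label{Js}
\end{equation}
We assume that the shell meets the axis, as any shell of spherical topology does. The function $v=\Lambda X=\kappa_\pm^2\Delta_\pm\sin^2\theta_\pm$ vanishes only there. We can therefore choose an arc of the meridian on which $dv\ne0$ and $0<\sin^2\theta_\pm<1$. We pass to smaller arcs when necessary.

\emph{One static side.} Let $a_-=0$ and $M_+a_+\ne0$. Then $\omega_+$ is constant. By Eqs.~(\ref{id}), $r\equiv r_+$ is not constant, for otherwise $v$ would be. Hence $\Lambda$ is not constant, which already excludes $M_-=0$.

For $M_->0$, the relations $\Lambda=\kappa_-^2(1-2M_-/r_-)$ and $X=r_-^2\sin^2\theta_-$ make $r_-$ and $\sin^2\theta_-$ rational functions of $r$. As $r\to\infty$ we have $\Lambda\sim r^2$ and $X\sim r^2$, so $r_-\sim r^{-2}$ and $\sin^2\theta_-\sim r^6$. It follows that $\gamma_-=O(r^{-4})\,dr^2/r^2$. Equation (\ref{exp2}) gives instead $\gamma_+\simeq-8M_+^2dr^2/r^2$, so there is no junction.

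From now on both sides rotate. Define
\[
w=\kappa\omega,\qquad U=\frac{\kappa P}{a},\qquad V=\frac{2\kappa^3Mr}{a},\qquad \delta=[\kappa^2].
\]
Equations (\ref{id}) and (\ref{Js}) become
\begin{equation}
\Lambda=\kappa_\pm^2-w_\pm U_\pm,\qquad v=U_\pm^2-\frac{V_\pm}{w_\pm},\qquad [w]=b,
\label{UV}
\end{equation}
and the first and last of these give
\begin{equation}
w_\pm[U]=\delta-bU_\mp .
\label{wpm}
\end{equation}

\emph{Constant radii.} If $r_+$ and $r_-$ are both constant on the arc, put $d_0=\kappa^2\Delta$. Then
\[
\gamma=\left(P-\frac{a^2v}{d_0}\right)\frac{dv^2}{4v(d_0-v)} .
\]
The position and the residue of the pole at $v=d_0$ show that $d_0$ and $r$ are continuous. The pole at $v=0$ shows that $a^2$ is continuous. So is $\sin^2\theta=v/d_0$, and $X=\sin^2\theta\,(P+2Mra^2\sin^2\theta/S)$ then gives $M_+=M_-$.

\emph{The case $[U]=0$.} If $[U]$ vanishes on an arc where the radii vary, Eq.~(\ref{wpm}) gives $b=\delta=0$. Then $[V]=0$ by Eqs.~(\ref{UV}), so $r_-$ is a constant multiple of $r_+$. The identity $P_+/a_+=P_-/a_-$ now forces $a_+=a_-$ and $r_+=r_-$, and hence $M_+=M_-$.

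\emph{The general case.} It remains to consider an arc with $[U]\neq0$ on which at least one radius varies. Inserting Eq.~(\ref{wpm}) in the two expressions for $v$ gives
\begin{equation}
U_++U_-=\frac{V_+}{\delta-bU_-}-\frac{V_-}{\delta-bU_+}.
\label{curve}
\end{equation}
Since $w_\pm\ne0$, the constants $b$ and $\delta$ are not both zero, and Eq.~(\ref{curve}) defines an algebraic curve in the $(r_+,r_-)$ plane. Let $\mathcal C$ be an irreducible component containing a piece of our arc. The quantities $w_\pm$, $\Lambda$, $v$ and $S_\pm$ are rational functions on $\mathcal C$, and Eqs.~(\ref{Js}) hold on all of $\mathcal C$.

Suppose first that $b\ne0$. The non-constant function $v$ has a pole on the compact Riemann surface of $\mathcal C$, and both radii are infinite there. Indeed, if $r_+$ were finite, the pole would require $w_+\to0$. Then $\Lambda$ would be finite and $w_-\to-b\neq0$, so that $U_-$, $r_-$ and finally $v$ would be finite. The same argument applies to $r_-$.

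At this pole the right side of Eq.~(\ref{curve}) is negligible compared with the larger of $|U_\pm|$. Hence $U_-/U_+\to-1$, and then $U_++U_-=O(r^{-1})$. It follows that $P_-/P_+$ is constant up to $O(r^{-3})$, that $w_\pm\to\pm b/2$, and that $n_\pm\sim r^2$. We can now compare Eq.~(\ref{exp2}) on the two sides, term by term:
\begin{itemize}
\item The leading term gives $M_+=M_-$.
\item The next one gives $r_-/r_+\to1$, and thus $r_-=r_+\{1+O(r^{-2})\}$.
\item The terms of order $r^{-2}$ give $n_-/n_+\to1$, that is, $\kappa_+=\kappa_-$.
\end{itemize}
Together with $U_-/U_+\to-1$, these imply $a_-=-a_+$.

Suppose next that $b=0$, so $\delta\ne0$. Now $w_+=w_-$, and since $\omega$ has the sign of $a$ on the shell, $a_+a_->0$. Equation (\ref{curve}) is the conic $\delta(U_++U_-)=[V]$. At a point at infinity $U_-/U_+\to-1$, so \emph{$r_-/r_+$ tends to a nonzero imaginary number}. Put
\[
Z=\frac{\kappa_+^2+\kappa_-^2}{\delta},\qquad e_\pm=\frac{M_\pm}{r_\pm},\qquad \frac{U_-}{U_+}=-1-y_1 ,
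\]
and note that $Z$ is real with $|Z|>1$. Up to terms of relative order $r^{-2}$, the conic and $k=\kappa^2/(wU)-1$ give
\[
1+y_1=1-(Z+1)e_+-(Z-1)e_-,\qquad
k_\pm=\pm Z+\tfrac12(Z\pm1)y_1,\qquad
\frac{dr_-^2}{r_-^2}=(1-y_1)\frac{dr_+^2}{r_+^2}.
\]
The leading terms of Eq.~(\ref{exp1}) are nonzero and must agree. Equality of the first relative corrections then reads
\[
\frac{(Z+1)(1-3Z)y_1+Z(8-12Z-5Z^2)e_+}{2Z(1-Z)}
=\frac{Z(8+12Z-5Z^2)e_--(Z-1)(1+3Z)y_1}{2Z(1+Z)}-y_1 .
\]
After multiplication by $2(1-Z^2)$, the terms in $y_1$ add up to $-8Z^2y_1$ on the left. Substituting $y_1$, we find at order $r^{-1}$
\begin{equation}
(Z+1)(3Z^2-12Z+8)\,e_++(Z-1)(3Z^2+12Z+8)\,e_-=0 .
\label{Zeq}
\end{equation}
The coefficients are real and $e_-/e_+$ is imaginary in the limit, so both quadratics must vanish. This is impossible, because they differ by $24Z$. All cases are now exhausted.

\medskip
\noindent\textbf{Result 1.} \emph{If two Kerr metrics, at least one of them with $Ma\ne0$, are matched across a stationary axisymmetric shell that meets the axis, then $M_+=M_-$ and $|a_+|=|a_-|$.}
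\medskip

The conclusion cannot be sharpened to $a_+=a_-$. Two copies with opposite spins satisfy Eqs.~(\ref{Js}) on any surface of constant $\omega$, with the same $(t,r,\theta)$ on both sides.

\section{Dynamic thin shells with a flat interior}
\label{flat}

We now drop stationarity. Let one side be Minkowski spacetime and the other be Kerr with $Ma\neq0$, whose label we omit. The cylindrical radius on the flat side is $\varrho=\sqrt X$. If $x_3$ is the flat coordinate along the axis, Eqs.~(\ref{J}) require
\begin{equation}
d\omega\wedge dt=0,\qquad
\tilde g\equiv n\,dt^2-\gamma+d\varrho^2=dt_-^2-dx_3^2 .
\label{Jf}
\end{equation}
Thus $\tilde g$ is flat wherever it is nondegenerate. With $\Omega=1/\omega$, Eqs.~(\ref{id}) give, for $r\to\infty$ at fixed $\omega$,
\begin{equation}
\varrho^2=\Omega^2\left\{n-2+\frac{1-2M\omega r/a}{n}\right\}
=\Omega^2\left\{n-2+\frac{2M}{r}+O(r^{-2})\right\}.
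\label{rho}
\end{equation}

Suppose first that $\omega$ is constant on an open part of the shell. Generically $(t,r)$ are coordinates there, and $\tilde g=n\,dt^2-(\gamma-d\varrho^2)$ has coefficients that depend only on $r$. Such a metric is flat or degenerate only if $\gamma-d\varrho^2=A_0\,(d\sqrt n)^2$ for a constant $A_0$. By Eq.~(\ref{rho}), this means
\[
\gamma=\frac{dn^2}{4n}\left\{A_0+\Omega^2+\frac{2\Omega^2}{n}+O(r^{-3})\right\}.
\]
Comparison with Eq.~(\ref{exp2}) gives $A_0=-\Omega^2$ and then $2\Omega^2=-8M^2$, which is impossible.

Otherwise $d\omega\neq0$ on an open part of the shell. Since $\Sigma$ is timelike, $dt\ne0$, and Eq.~(\ref{Jf}) makes $\omega$ a function of $t$. We can then define a time $\chi$ by $d\chi=\omega\,dt$, and generically $(\chi,r)$ are coordinates. For each fixed $\chi$, the coefficients of $\tilde g$ and its Gaussian curvature are rational in $r$, so we may again expand at $r\to\infty$.

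Write $e^{2\psi}=-\Omega/a$, and let primes denote $d/d\chi$ in this section. Only derivatives of $\psi$, which are real, will survive in the final equations. We have $\varrho=e^\psi r\{1+O(r^{-2})\}$. The dependence of $k=-1+O(r^{-2})$ on $\chi$ affects $\gamma$ only at order $r^{-2}$, so Eqs.~(\ref{exp2}) and (\ref{rho}) give
\begin{equation}
\tilde g=d\varrho^2+\left(\varrho^2+2\Omega^2-\frac{2M\Omega^2e^\psi}{\varrho}\right)d\chi^2
+\left(8M^2+\frac{30M^3e^\psi}{\varrho}\right)\left(\frac{d\varrho}{\varrho}-\psi'd\chi\right)^2+O(\varrho^{-2}).
\label{gt}
\end{equation}
The error term refers to the basis $(d\varrho/\varrho,d\chi)$. The leading part $d\varrho^2+\varrho^2d\chi^2$ is flat and nondegenerate, so $\tilde g$ is nondegenerate for generic $r$.

Consider a perturbation of this flat metric of the form
\[
\varrho^{-i}\left\{A\frac{d\varrho^2}{\varrho^2}+2B\frac{d\varrho}{\varrho}d\chi+C\,d\chi^2\right\},
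\]
with $A,B,C$ functions of $\chi$. The vector field $v_1(\chi)\varrho^{-i-1}\partial_\varrho+v_2(\chi)\varrho^{-i-2}\partial_\chi$ changes $(A,B,C)$ by
\[
\big(-2(i+1)v_1,\;\; v_1'-(i+2)v_2,\;\; 2v_1+2v_2'\big),
\]
and can be used to remove $A$ and $B$. The linearized Gaussian curvature is therefore
\begin{equation}
-\tfrac12\varrho^{-i-4}\left\{(i+1)(i+2)C+(i+2)A+A''+2(i+1)B'\right\}.
\label{curv}
\end{equation}
Nonlinear terms and the remainder in Eq.~(\ref{gt}) contribute only $O(\varrho^{-6})$. Hence Eq.~(\ref{curv}) must vanish for both $i=0$ and $i=1$. The coefficients are
\begin{align*}
i=0:&\quad (A,B,C)=\big(8M^2,\,-8M^2\psi',\,8M^2\psi'^2+2\Omega^2\big),\\
i=1:&\quad (A,B,C)=e^\psi\big(30M^3,\,-30M^3\psi',\,30M^3\psi'^2-2M\Omega^2\big),
\end{align*}
and the two conditions are, respectively,
\begin{equation}
\psi''-\psi'^2-1=\frac{\Omega^2}{4M^2},\qquad
\psi''-\psi'^2-1=-\frac{2\Omega^2}{15M^2}.
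\end{equation}
They contradict each other.

\medskip
\noindent\textbf{Result 2.} \emph{No open part of an axisymmetric timelike shell in the region $r>0$, $\Delta>0$ of a Kerr spacetime with $Ma\ne0$ can be matched to Minkowski spacetime, whatever its shape and motion.}

\section{Slowly rotating thin shells at third and fourth order}
\label{slow}

We turn to the setting of Ref.~\cite{PR}. Let $a_\pm=\epsilon\alpha_\pm$ and $M_+\ne M_-$, and define
\begin{equation}
J_\pm=M_\pm\alpha_\pm,\qquad p=[\alpha^2],\qquad s=[M\alpha^2].
\end{equation}
We assume that $J_+$ and $J_-$ are not both zero. Then $p$ and $s$ are not both zero either.

At $\epsilon=0$ the shell is a sphere $r_\pm=R(\tau)>2M_\pm$, $t_\pm=T_\pm(\tau)$, with $\tau$ its proper time. With $f=1-2M/r$, we write on each side
\begin{equation}
u=\dot R,\quad W=1+u^2,\quad \beta=f\dot T,\quad \beta^2=W-\frac{2M}{R},\quad
K=\frac{\ddot R+M/R^2}{\beta}.
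\label{seed}
\end{equation}
Note that $K=d\beta/dR$ when $u\neq0$.

As in Ref.~\cite{PR}, the functions $t_\pm,r_\pm,\theta_\pm$ are expanded in powers of $\epsilon^2$ and respect the equatorial symmetry. We do not restrict their multipole content. We say that $R(\tau)$ \emph{matches to order $N$} if such an expansion makes the induced metrics agree through $\epsilon^N$. The first two of Eqs.~(\ref{J}) contribute at even orders, and the twist condition at odd orders.

\subsection{Multipole structure}

At each order the new terms enter through the linearized junction conditions (see Ref.~\cite{Mars} for the general theory). Consider the displacement
\begin{equation}
(\delta t,\delta r)=\left\{\xi\,(\beta/f,\,u)+\zeta\,(u/f,\,\beta)\right\}P_l,\qquad
\delta\theta=Y\,\partial_{\tilde\theta}P_l ,
\label{disp}
\end{equation}
where $P_l$ is a Legendre polynomial in $\mu=\cos\tilde\theta$. Let $\hat g_{AB}$ and $\nabla_A$ refer to the unit sphere. The changes of $g=q-Xd\tilde\varphi^2$ and of the twist are
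\begin{gather}
\delta g_{\tau\tau}=2(\dot\xi+K\zeta)P_l,\qquad
\delta g_{\tau A}=(\xi-R^2\dot Y)\nabla_AP_l,\nonumber\\
\delta g_{AB}=-2R(u\xi+\beta\zeta)P_l\,\hat g_{AB}-2R^2Y\nabla_A\nabla_BP_l,\qquad
\delta(d\omega\wedge dt)=-\frac{6\epsilon J}{R^4}\,\zeta\,dP_l\wedge d\tau .
\label{lin}
\end{gather}
For $l\ge2$, the order $\epsilon^{2i}$ therefore prescribes $[Y]$, $[\xi]$, $[\beta\zeta]$ and $[K\zeta]$, and the order $\epsilon^{2i+1}$ prescribes $[J\zeta]$. We fix the coordinates on the shell by $t_+=T_+(\tau)$ and $\theta_+=\tilde\theta$. The displacement is then unique if either of the determinants
\begin{equation}
Q=\beta_+K_--\beta_-K_+=-\frac{[M]\,(W+2R\ddot R)}{R^2\beta_+\beta_-},\qquad
L=\beta_+J_--\beta_-J_+
\label{dets}
\end{equation}
is nonzero.

Call an expansion \emph{Hartle-like} if its term of order $\epsilon^{2i}$ contains only $l\le2i$. In such an expansion, the coefficients of $\epsilon^{2i}$ in $t_\pm$ and $r_\pm$ are even polynomials in $\mu$ of degree at most $2i$. The coefficient in $\cos\theta_-$, for $i\ge1$, is $1-\mu^2$ times an odd polynomial of degree at most $2i-1$.

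By Eqs.~(\ref{defs}), the degree in $\mu$ then never exceeds the order in $\epsilon$ in any of
\begin{equation}
\frac{X}{1-\mu^2},\qquad (1-\mu^2)q_{\mu\mu},\qquad \mu\,q_{\tau\mu},\qquad q_{\tau\tau},\qquad
\frac{\mu}{\epsilon}(d\omega\wedge dt)_{\mu\tau}.
\label{deg}
\end{equation}
Thus the sources for the displacement of order $\epsilon^{2i}$ contain only $l\le2i$ if the lower orders are Hartle-like. By induction, if $Q\neq0$ or $L\neq0$, every expansion that matches to order $2i+1$ is Hartle-like through $\epsilon^{2i}$.

The terms in Eq.~(\ref{deg}) whose degree equals their order form a closed system. To extract it, put $\cos\theta=\nu/\epsilon$ and let $\epsilon\to0$. This is a contraction of the Kerr metric at fixed $a\cos\theta$, the coordinate of the Carter-Pleba\'nski form \cite{Plebanski}. With $z=\alpha^2\nu^2/r^2$ and $h=fz$, the limits of $n$, $\gamma$, $\bar X=-\epsilon^2X$ and $\bar\omega=\omega/\epsilon$ are
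\begin{equation}
n=\frac{f(1+z)}{1+h},\qquad
\gamma=(1+z)\left(\frac{dr^2}{f}-r^2\frac{d\nu^2}{\nu^2}\right),\qquad
\bar X=\frac{r^2\nu^2(1+h)}{1+z},\qquad
\bar\omega=\frac{2J}{r^3(1+h)} .
\label{red}
\end{equation}
We call Eqs.~(\ref{J}) for these quantities the \emph{reduced system}. Its unknowns are power series in $x=\epsilon^2\mu^2\equiv e^{2\lambda}$,
\[
t=T+\sum_{i\ge1}t_ix^i,\qquad r=R+\sum_{i\ge1}r_ix^i,\qquad
\nu^2=xe^{2c},\qquad c=\sum_{i\ge1}c_ix^i .
\]
A Hartle-like expansion that matches to order $2i+1$ solves the reduced system through $x^i$, with $\bar X$ divided by $x$. Corrections of order $\epsilon^2$ to $M_\pm$ and $\alpha_\pm$ do not affect this system.

\subsection{The equation of motion}

Decompose $(t_i,r_i)$ into $\xi_i$ and $\zeta_i$ as in Eq.~(\ref{disp}). The coefficient of $x^i$ in each continuous quantity is a linear part plus a source built from lower orders. Equations (\ref{red}) give
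\begin{equation}
\begin{array}{l|l|l}
\text{quantity}&\text{linear part}&\text{source for }i=1\\ \hline
\ln\bar X&2c_i+2r_i/R&-2M\alpha^2/R^3\\
q_{\lambda\lambda}/R^2&4ic_i+2r_i/R&\alpha^2/R^2\\
q_{\tau\lambda}&2i\xi_i+R^2\dot c_i&0\\
(d\bar\omega\wedge dt)_{\lambda\tau}&-12iJ\zeta_i/R^4&-4J\alpha^2\beta/R^5\\
q_{\tau\tau}&2\dot\xi_i+2K\zeta_i&\alpha^2(2M/R-u^2)/R^2
\end{array}
\label{table}
\end{equation}
The case $i=1$ applies to any expansion that matches to third order. Indeed, its parts with $l>2$ solve the homogeneous equations at this order and can be discarded.

The first three rows give
\[
[c_1]=-\frac{p}{2R^2}-\frac{s}{R^3},\qquad
[r_1]=\frac{p}{2R}+\frac{2s}{R^2},\qquad
[\xi_1]=-\frac u2\left(\frac pR+\frac{3s}{R^2}\right).
\]
We now use $r_1=u\xi_1+\beta\zeta_1$ and the last two rows. In terms of $\eta=\zeta_1+\beta\alpha^2/(3R)$, the result is
\begin{gather}
[\beta\eta]=G\equiv\frac{5pRW+s(9W-1)}{6R^2},\qquad
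[K\eta]=H\equiv\frac{R\ddot R\,(5pR+9s)-s(18W-14)}{6R^3},\label{GH}\\
[J\eta]=0 .\label{tw}
\end{gather}
Equations (\ref{GH}) are the quadrupole part of the second-order matching. They can be solved for any motion with $Q\ne0$, which is the freedom found in Ref.~\cite{PR}. Equation (\ref{tw}) is the third-order condition.

With $L_1=K_+J_--K_-J_+$, Eqs.~(\ref{GH}) imply the identity $LH-L_1G=Q\,[J\eta]$. The third order therefore requires
\begin{equation}
(\beta_+J_--\beta_-J_+)\left\{R\ddot R\,(5pR+9s)-s(18W-14)\right\}
=R\,(K_+J_--K_-J_+)\left\{5pRW+s(9W-1)\right\}.
\label{eom}
\end{equation}
This is a second-order differential equation for $R(\tau)$, linear in $\ddot R$, in which the matter of the shell plays no role.

If $Q\ne0$, the same identity shows that Eq.~(\ref{eom}) implies Eq.~(\ref{tw}). This is the only condition at order $\epsilon^3$, since the twist at that order is proportional to $\mu\,d\mu\wedge d\tau$. At orders $\epsilon^2$ and $\epsilon^4$, the multipoles $l=2$ and $l=4$ can be solved for because $Q\neq0$. For $l=0$ we may set $\xi_+=\zeta_+=0$. The angular equation then gives $\zeta_-$ in terms of $\xi_-$, and the $\tau\tau$ equation is a linear ordinary differential equation for $\xi_-$.

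\medskip
\noindent\textbf{Result 3.} \emph{A motion $R(\tau)$ matches to third order only if it obeys Eq.~(\ref{eom}). On an interval where $1+\dot R^2+2R\ddot R\neq0$, every solution of Eq.~(\ref{eom}) matches to fourth order.}
\medskip

For a flat interior, Eq.~(\ref{eom}) reduces to
\begin{equation}
R\ddot R=2(1+\dot R^2)(2+9\dot R^2),
\end{equation}
so the shell must accelerate outward and can neither rest nor oscillate. For a shell at rest between positive masses it becomes
\begin{equation}
(5pR+8s)\left(\frac{\alpha_-}{\beta_+}-\frac{\alpha_+}{\beta_-}\right)
+4sR\left(\frac{\beta_+\alpha_-}{M_+}-\frac{\beta_-\alpha_+}{M_-}\right)=0 .
\label{static}
\end{equation}
If exactly one of $\alpha_\pm$ vanishes, the two terms have the same sign and there is no solution. If $\alpha_-=\pm\alpha_+$, Eq.~(\ref{static}) reduces to $M_+\beta_+=\pm M_-\beta_-$. The function $M^2(1-2M/R)$ increases for $M<R/3$, so this requires $R<3\max M_\pm$. In particular, the shells at $R=5M_+$ with $a_-/a_+=0,\pm1$, which illustrate Ref.~\cite{PR}, cannot be continued to third order.

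Finally, we check that the expansion is indeed Hartle-like. For a shell at rest $Q\ne0$. For a moving shell, $L$ cannot vanish on an interval. If it did, Eq.~(\ref{tw}) would give $G=0$, and $\beta_+/\beta_-$ would be constant. By Eq.~(\ref{seed}), $RW$ would then be a positive constant, and $G=0$ for a range of $R$ would force $s=p=0$.

\section{The obstruction at fifth order}
\label{fifth}

Let both masses be positive. Suppose that a non-constant $R(\tau)$ matches to fifth order, and choose an interval on which $u\neq0$ and $L\ne0$. The reduced system then holds through $x^2$. At each order the first four rows of Eq.~(\ref{table}) determine the coefficients algebraically, and the last row is left as a condition. For $i=1$ this condition is Eq.~(\ref{eom}).

We shall not write out the condition for $i=2$. Instead we continue it algebraically to $R\to0$, where it is simple. With primes now denoting $d/dR$, Eq.~(\ref{eom}) reads
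\begin{equation}
\left\{5pRW+s(9W-1)\right\}\frac{RL'}{L}=\tfrac12(5pR+9s)\,RW'-s(18W-14).
\label{eomR}
\end{equation}

\subsection{Moving shells with $s\neq0$}

The motion is a curve on the irreducible algebraic surface $\mathcal V$ defined by $\beta_\pm^2=1+u^2-2M_\pm/R$. Let $O$ denote the limit $R\to0$, $W\to1$, for any choice of the signs of the square roots.

The functions $B_\pm=R^{1/2}\beta_\pm$ are analytic in $(R,W)$ at $R=0$, where $B_\pm^2=-2M_\pm$. Their limits define $j_\pm=\alpha_\pm B_\pm$, with $[j^2]=-2s\ne0$. At $R=0$ we have $R^{1/2}L=\frac12B_+B_-[j]\ne0$. Hence $RL'/L=-\frac12+O(R)+O(R)\,RW'$, and Eq.~(\ref{eomR}) can be solved near $O$ as
\begin{equation}
RW'=F(R,W),\qquad F\text{ analytic},\qquad F(0,W)=3(W-1).
\label{F}
\end{equation}
In particular, the coefficient of $\ddot R$ in Eq.~(\ref{eom}) does not vanish identically on $\mathcal V$. Using that equation to eliminate all derivatives of $u$, we turn the condition for $i=2$ into $E=0$, where $E$ is a rational function on $\mathcal V$.

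\emph{The function $E$, suitably normalized, is analytic and nonzero at $O$.} To see this, put
\[
x=R^3y,\qquad r=R\hat r,\qquad t=T+uR^{3/2}\hat t,\qquad
\mathcal D=R\partial_R-3y\partial_y,
\]
where $R\partial_R$ acts along the motion at fixed $y$, so that $\partial_\tau=(u/R)\mathcal D$. Then $z$ and $1/f$ are $O(R)$, while $h$, $Rn$ and $R^3\bar\omega$ are analytic at $R=0$. Also $\dot t=R^{1/2}\Theta$, with
\[
\Theta=\frac{B}{R-2M}+\tfrac12F\,\hat t+u^2\left(\tfrac32+\mathcal D\right)\hat t .
\]
The five continuous quantities become
\begin{align}
\bar X/(R^2x)&=\hat r^2e^{2c}(1+h)/(1+z),\nonumber\\
q_{\lambda\lambda}/R^2&=(1+z)\left\{\hat r^2(1+c_\lambda)^2-\hat r_\lambda^2/f\right\}+u^2Rn\,\hat t_\lambda^{\,2},\nonumber\\
q_{\tau\lambda}/(uR)&=Rn\,\Theta\,\hat t_\lambda+(1+z)\left\{\hat r^2(1+c_\lambda)\mathcal Dc-\hat r_\lambda(\hat r+\mathcal D\hat r)/f\right\},\nonumber\\
R^{5/2}(d\bar\omega\wedge dt)_{\lambda\tau}&=R^3\left(\bar\omega_\lambda\Theta-u^2\,\hat t_\lambda\,\mathcal D\bar\omega\right),\nonumber\\
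q_{\tau\tau}&=Rn\,\Theta^2+u^2(1+z)\left\{\hat r^2(\mathcal Dc)^2-(\hat r+\mathcal D\hat r)^2/f\right\}.
\label{scaled}
\end{align}

From here on the subscript $i$ refers to the expansion in $y$, and our gauge is $\hat t_+=c_+=0$. At order $y^i$, the first two lines determine $[\hat r_i]$ and $[c_i]$. The next two have linear parts $2iB\hat t_i+(R\partial_R-3i)c_i$ and $6ij\hat r_i$ at $O$. Since $B_-\ne0$ and $j_+\ne j_-$, they determine $\hat t_i^-$ and $\hat r_i^\pm$ near $O$.

By Eq.~(\ref{F}), $R\partial_R$ maps functions analytic in $(R,W)$ to such functions. By induction, all the coefficients are therefore analytic at $O$. We normalize $E$ to be the coefficient of $y^2$ in $[q_{\tau\tau}]$, so it is analytic at $O$ as well.

Suppose that $E(O)=0$. At $O$ we have $z=1/f=u=F=0$, $\Theta=1/B$ and $h=j^2ye^{2c}/\hat r^3$. The first, second, fourth and fifth lines of Eq.~(\ref{scaled}) then imply that
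\begin{equation}
\hat r^2e^{2c}(1+h),\qquad \hat r(1+c_\lambda),\qquad
j\,\partial_\lambda\frac{1}{\hat r^3(1+h)},\qquad \hat r(1+h)
\label{lim}
\end{equation}
are continuous through $y^2$. The first and the last show that $\rho\equiv y\hat re^{2c}$ is continuous through $y^3$.

With $D=y\partial_y$ we have $1+c_\lambda=D\ln\rho-D\ln\hat r$. The second quantity thus gives $D[\hat r]=[\hat r]\,D\ln\rho$, that is, $[\hat r]=[\hat r_1]\rho+O(y^3)$. The last quantity equals $\hat r+j^2\rho/\hat r^3$, so
\[
[\hat r_1]+[j^2/\hat r^3]=O(y^2).
\]
The orders $y^0$ and $y^1$ of this equation give $[\hat r_1]=-[j^2]$ and $[j^2\hat r_1]=0$. Because $[j^2]\ne0$, their only solution is $\hat r_1^\pm=j_\mp^2$. The third quantity in Eq.~(\ref{lim}) now requires
\begin{equation}
0=[\,j(3\hat r_1+j^2)\,]=(j_+-j_-)^3 ,
\end{equation}
which is false. Hence $E(O)\neq0$.

It follows that $E$ does not vanish identically on $\mathcal V$. Our motion lies either in the zero set of $E$ or in the locus where the elimination that defines $E$ is singular. In both cases a piece of it lies on an irreducible algebraic curve. The reduced equations through $x^2$ are then identities between algebraic functions of $R$, and they continue to a Puiseux branch at $R=0$.

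\emph{Every such branch tends to $O$.} Let $L\sim R^{-\ell}$. If $W\sim R^{-w_0}$ with $w_0>0$, the leading terms of Eq.~(\ref{eomR}) give $\ell=2+w_0/2$. But Eq.~(\ref{seed}) implies $\ell\le\max(w_0,1)/2$, so this cannot happen. Thus $W$ has a finite limit $W_0$, with $RW'\to0$ and $\ell=1/2$. Equation (\ref{eomR}) gives $(9W_0-1)/2=18W_0-14$, that is, $W_0=1$.

Along the branch Eq.~(\ref{F}) therefore holds and $E=0$, in contradiction with $E(O)\ne0$. No moving shell with $s\ne0$ matches to fifth order.

The same argument shows that the fourth order is attained. Equation (\ref{eom}) has a solution through generic initial data $(R,\dot R)$. On a moving solution $Q$ cannot vanish on an interval, for that would mean $RW=\text{const}$, an algebraic solution with $W$ unbounded at $R=0$. Result 3 thus applies on an open dense set of times.

\subsection{Moving shells with $s=0$}

Now $p\neq0$ and $M_\pm\alpha_\pm^2\equiv s_0>0$. Equation (\ref{eomR}) says that $L/\sqrt W$ is constant. This ratio is a non-constant function of $RW$ alone, because $M_+\ne M_-$ and $J_\pm\neq0$. Hence $RW=C$ for a constant $C>0$. The $B_\pm$ are then nonzero constants, and
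\[
T_\pm'=\frac{B_\pm R}{(R-2M_\pm)\sqrt{C-R}} .
\]
We may therefore take $T_\pm$ to be $R^2$ times a function analytic at $R=0$. The coefficients of the reduced solution are algebraic in $R$, and we again continue them to $R=0$.

Since $u\neq0$, we can change to the gauge $r_+=R$, $\nu_+^2=x$. Let $m=[1/(2M)]\ne0$, $\sigma=\ln R$ and $y=-2s_0x/R^3$, and write
\[
r_-=Re^{-mR\hat b},\qquad \nu_-^2=xe^{-2mR\hat c},\qquad
\sqrt{2/s_0}\,(J_+t_+\mp J_-t_-)=R^2\phi_\mp .
\]
Then $[2M\,dt^2]=d(R^2\phi_-)\,d(R^2\phi_+)$. Equations (\ref{red}) give
\[
h_\pm=y+O(R),\qquad [z]=-mRy+O(R^2),\qquad [h]=mRy\,(2\hat c-3\hat b-1)+O(R^2).
\]
Also $dy=y(2d\lambda-3d\sigma)$, and we write $D=y\partial_y$ as before.

After removing overall powers of $R$, the reduced equations are analytic at $R=0$, with $R$-derivatives appearing only as $R\partial_R$. At $R=0$ the twist condition, $[\bar X]=0$ and $[q]=0$ become, respectively,
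\begin{gather}
(1+y)D\phi_-=\tfrac23y\,\phi_-,\label{za}\\
2\hat b+2\hat c+\frac{y\,(2\hat c-3\hat b+y)}{1+y}=0,\label{zb}\\
\frac{d(R^2\phi_-)\,d(R^2\phi_+)}{mR^4(1+y)}
=d\sigma^2+2(\hat c-3D\hat c)\,d\sigma\,d\lambda+(2\hat b-y+4D\hat c)\,d\lambda^2 .\label{zc}
\end{gather}
At $y=0$, the spherical solution gives $4\phi_-\phi_+=m$, so $\phi_-(0)\ne0$.

At order $y^i$, Eq.~(\ref{zb}) and the $d\lambda^2$ part of Eq.~(\ref{zc}) determine $\hat b_i$ and $\hat c_i$. Equation (\ref{za}) determines the coefficient of $\phi_-$, and the $d\sigma\,d\lambda$ part determines that of $\phi_+$. These linear systems are invertible at $R=0$. By induction the coefficients are analytic there, and their limits must satisfy Eqs.~(\ref{za})--(\ref{zc}) through $y^2$.

Equation (\ref{za}) gives $\phi_-=\phi_-(0)(1+y)^{2/3}$. With $\vartheta=4\phi_-(0)\phi_+/m$, the left side of Eq.~(\ref{zc}) is
\[
(1+y)^{-4/3}\left(d\sigma+\tfrac23y\,d\lambda\right)
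\left\{\left(\vartheta-\tfrac32D\vartheta\right)d\sigma+D\vartheta\,d\lambda\right\}.
\]
Its $d\sigma^2$, $d\sigma\,d\lambda$ and $d\lambda^2$ parts give in turn, through $y^2$,
\[
\vartheta=1-\tfrac83y-\tfrac19y^2,\qquad
\hat c=\tfrac12y-\tfrac13y^2,\qquad
\hat b=-\tfrac12y+\tfrac49y^2 .
\]
The left side of Eq.~(\ref{zb}) is then $\frac{67}{18}y^2+O(y^3)$, which is not zero. This excludes $s=0$ as well.

\subsection{Shells at rest}
\label{rest}

Suppose that a constant $R$ matches to all orders. By Eq.~(\ref{static}), both $\alpha_\pm$ are nonzero. Since $Q\ne0$, the coefficients of the reduced solution follow from linear algebraic equations with constant coefficients. They are independent of $\tau$, and $t_i^\pm=0$. We thus have a formal stationary solution of the reduced system with $\kappa_\pm^2=(1-2M_\pm/R)^{-1}$, so that $\delta\neq0$.

The quantities (\ref{red}) obey Eq.~(\ref{gam}) and the relations for $n$, $nX$ and $S$ in Eqs.~(\ref{id}), with $(a,\omega,X,P)$ replaced by $(\alpha,\bar\omega,-\bar X,r^2)$. We can therefore repeat the analysis of Sec.~\ref{stat} with power series in $x$ in place of functions on an arc.

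If both $r_\pm$ equal $R$, continuity of $\kappa^2n\bar X=R^2\nu^2$ gives $\nu_+^2=\nu_-^2$. Then $[\gamma]=0$ gives $\alpha_+^2=\alpha_-^2$, and $[\bar X]=0$ gives $M_+=M_-$.

Otherwise $[U]\ne0$, by Eq.~(\ref{wpm}) and $\delta\neq0$. The series $r_\pm(x)$ then lie on a component $\mathcal C$ of the curve (\ref{curve}). The function field of $\mathcal C$ embeds in the formal Laurent series in $x$, so $[\gamma]=0$ holds on $\mathcal C$. For $b\ne0$, the leading term of Eq.~(\ref{exp2}) gives $M_+=M_-$. For $b=0$, Eq.~(\ref{Zeq}) is again impossible. Every case contradicts our assumptions.

\medskip
\noindent\textbf{Result 4.} \emph{Let $M_+\neq M_-$ both be positive, and let $\alpha_\pm$ not both vanish. No non-constant $R(\tau)$ matches to fifth order, and no constant $R$ matches to all orders.}

\section{Concluding remarks}
\label{conc}

The freedom to prescribe the motion of a shell between two Kerr metrics is a property of the second-order truncation. The third order replaces it by Eq.~(\ref{eom}), the fourth order generically adds no condition, and the fifth order leaves no moving shell between black-hole metrics of different masses. A smooth family of exact junctions with the symmetries assumed in Sec.~\ref{slow} would match to all orders. Results 2 and 4 therefore show that no such family emanates from a spherical shell with $M_+\neq M_-$ once rotation is switched on. Results 1 and 2 require no expansion in the spins. None of these conclusions can be avoided by a choice of surface matter, however exotic.

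The Kerr junctions of Refs.~\cite{MusgraveLake,PR,Li} remain valid at the orders at which they were derived. An exact spacetime that extends one of them must, however, depart from Kerr on at least one side, and it must do so already at third order unless Eq.~(\ref{eom}) holds. Our results do not restrict junctions in which the higher multipole moments are allowed to adjust, as in Refs.~\cite{PfisterBraun,DanielssonGiri}. They do imply that the oscillating shells used in the stability argument of Ref.~\cite{PR} have no exact counterpart with Kerr metrics on both sides. Stability has to be decided with the vacuum fields free to respond. When this is done, even non-rotating fluid shells turn out to have non-radial instabilities \cite{Pitre}.

Some questions remain open. For the exceptional shells at rest that satisfy Eq.~(\ref{static}), we have shown that the expansion fails at a finite order but have not determined which. We have not excluded moving shells between two metrics of positive mass at finite spin that are not smoothly connected to a spherical shell in the sense of Sec.~\ref{slow}. Null shells and shells without axial symmetry also lie outside our analysis.

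\end{document}
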